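# Block companion Singer cycles with a prescribed first or last block

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of block companion matrices over $\mathbb F_q$ with a given irreducible characteristic polynomial is known. We determine exactly how many of them have any given matrix as their first block, and how many have it as their last block. For the first block we also treat every invertible similarity class. It follows that, with at least three blocks, the determinant and the trace are the only obstructions to prescribing the first and the last block, respectively.

## 1. Introduction

Fix a prime power $q$ and integers $m\ge1$, $n\ge2$. Put
$$N=mn,\qquad Q=q^{m(n-1)},\qquad G_r=\mathrm{GL}_r(\mathbb F_q).$$
For $C_i\in M_m(\mathbb F_q)$, the *block companion matrix*
$$T(C_0,\dots,C_{n-1})=\begin{pmatrix}0&&&C_0\\ I&\ddots&&C_1\\ &\ddots&0&\vdots\\ &&I&C_{n-1}\end{pmatrix}$$
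has characteristic polynomial $\det(X^nI-C_{n-1}X^{n-1}-\dots-C_0)$. It is a Singer cycle exactly when this polynomial is primitive.

### Known results

Let $f\in\mathbb F_q[X]$ be monic and irreducible of degree $N$. Ghorpade and Ram [GR] proved for $m=2$, and conjectured for all $m$, that the number of block companion matrices with characteristic polynomial $f$ is
$$Z=Q^{m-1}\frac{|G_m|}{q^m-1}.$$
Chen and Tseng [CT] proved the conjecture; see also Krishnaswamy and Pillai [KP]. As noted in [R1], it also follows from earlier work of Bender, Coley, Robbins and Rumsey [BCRR].

Ram [R1] extended the equivalent count of splitting subspaces to arbitrary operators. In [R2] he asked for the number of matrices in a similarity class with prescribed entries, and solved the problem when whole columns are prescribed. This includes the number of block companion matrices in any class. Hayata and Tsushima [HT] proved a semilinear symplectic analogue.

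These results do not allow a block $C_i$ to be fixed. Doing so prescribes only part of each of the last $m$ columns, and the answer then depends on the arithmetic of $f$.

### New results

Among the block companion matrices with characteristic polynomial $f$, let $c_f(A)$ be the number with $C_0=A$, and let $a_f(A)$ be the number with $C_{n-1}=A$.

Write $\mathrm N_{r/d}$ and $\mathrm{Tr}_{r/d}$ for the norm and trace from $\mathbb F_{q^r}$ to $\mathbb F_{q^d}$. Fix a root $\alpha$ of $f$ and put
$$\nu=(-1)^{n-1}\mathrm N_{N/m}(\alpha),\qquad \tau=\mathrm{Tr}_{N/m}(\alpha).$$
Clearly $c_f(A)=0$ unless $\det A=(-1)^mf(0)$, and $a_f(A)=0$ unless $\operatorname{tr}A=\mathrm{Tr}_{N/1}\alpha$.

Let $\delta(A)$ be the gcd of the dimensions of the primary components of $A$. For a monic irreducible polynomial $g$, put $\ell_g(A)=\dim\ker g(A)/\deg g$.

Let $\mathrm{Reg}_d$ be the set of characters of $\mathbb F_{q^d}^*$ with $d$ distinct Galois conjugates. For $\theta\in\mathrm{Reg}_d$ and $\lambda\vdash e$, let $\chi_{\theta,\lambda}$ be Green's irreducible character of $G_{de}$, recalled in §2.

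**Theorem 1 (first block).** *For every $A\in G_m$,*
$$c_f(A)=\frac1{q^m-1}\sum_{de=m}(-1)^{n(m-e)}\sum_{\theta\in \mathrm{Reg}_d}\overline{\theta(\mathrm N_{m/d}\nu)}\;\Psi_\theta(A),$$
*where*
$$\Psi_\theta=\sum_{i=0}^{e-1}(-1)^iQ^{\frac{m+e}2-1-i}\chi_{\theta,(e-i,1^i)}.$$
*Only divisors $d$ of $\delta(A)$ contribute. If $\delta(A)=1$ and $\det A=(-1)^mf(0)$, then*
$$c_f(A)=\frac{(q-1)\,Q^m}{(q^m-1)(Q-1)}\prod_g\ \prod_{i=0}^{\ell_g(A)-1}\Bigl(1-(q^i/Q)^{\deg g}\Bigr).\tag{1}$$

For instance, if $A$ has $m$ distinct eigenvalues in $\mathbb F_q$, then (1) equals $(q-1)(Q-1)^{m-1}/(q^m-1)$.

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. For $\xi\in\mathbb F_{q^m}$, put $e(\xi)=[\mathbb F_{q^m}:\mathbb F_q(\xi)]$. Let $E_\xi(A)$ be the average of $\psi(-\operatorname{tr}AB)$ over all $B\in M_m(\mathbb F_q)$ with the same minimal polynomial as $\xi$.

**Theorem 2 (last block).** *For every $A\in M_m(\mathbb F_q)$,*
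$$a_f(A)=\frac Z{q^{m^2}}\sum_{\xi\in\mathbb F_{q^m}}(-1)^{n(m-e(\xi))}\,q^{-m(n-2)(m-e(\xi))/2}\,\psi(\mathrm{Tr}_{m/1}(\tau\xi))\,E_\xi(A).$$
*Only those $\xi$ whose degree divides $\delta(A)$ contribute. If $\delta(A)=1$ and $\operatorname{tr}A=\mathrm{Tr}_{N/1}\alpha$, then $a_f(A)=Z/q^{m^2-1}$.*

Theorem 1 comes from a formula for all characters. For a class function $\chi$ on $G_N$, define a class function on $G_m$ by
$$\mathcal S\chi(A)=\sum_{C_1,\dots,C_{n-1}}\chi\bigl(T(A,C_1,\dots,C_{n-1})\bigr).$$
The irreducible characters $\chi^{\boldsymbol\lambda}$ are indexed by families of partitions $\boldsymbol\lambda=(\lambda_\sigma)$, where $\sigma$ runs over the irreducible cuspidal representations of the groups $G_d$. Write $d_\sigma=d$ and $\sigma(-I)=\varepsilon_\sigma\,\mathrm{id}$. Put $\operatorname{ct}(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$. Let $s_\lambda$ be the Schur function, and $p_n[s_\mu]=s_\mu(x_1^n,x_2^n,\dots)$.

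**Theorem 3 (all invertible classes).** *For irreducible characters $\chi^{\boldsymbol\lambda}$ of $G_N$ and $\chi^{\boldsymbol\mu}$ of $G_m$,*
$$\langle\mathcal S\chi^{\boldsymbol\lambda},\chi^{\boldsymbol\mu}\rangle=Q^{m/2}\prod_\sigma\varepsilon_\sigma^{(n-1)|\mu_\sigma|}\,q^{d_\sigma(\operatorname{ct}(\lambda_\sigma)/n-\operatorname{ct}(\mu_\sigma))}\,\langle s_{\lambda_\sigma},p_n[s_{\mu_\sigma}]\rangle.$$
*Hence, by orthogonality, the number of block companion matrices with $C_0=A\in G_m$ in any conjugacy class $\mathcal K$ of $G_N$ is the explicit sum*
$$\frac{|\mathcal K|}{|G_N|}\sum_{\boldsymbol\lambda,\boldsymbol\mu}\overline{\chi^{\boldsymbol\lambda}(\mathcal K)}\,\langle\mathcal S\chi^{\boldsymbol\lambda},\chi^{\boldsymbol\mu}\rangle\,\chi^{\boldsymbol\mu}(A).$$

**Corollary 4.** *Let $m\ge2$ and $n\ge3$, with $q$ arbitrary.*

*(a) $c_f(A)>0$ if and only if $\det A=(-1)^mf(0)$. Likewise $a_f(A)>0$ if and only if $\operatorname{tr}A=\mathrm{Tr}_{N/1}\alpha$.*

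*(b) Every $A\in M_m(\mathbb F_q)$ is the last block of a block companion Singer cycle. It is the first block of one if and only if $(-1)^{m(n-1)}\det A$ generates $\mathbb F_q^*$.*

*The hypothesis $n\ge3$ cannot be dropped for either block.*

**Example.** For $q=m=2$ and $n=3$, the theorem of [GR] gives $Z=32$ for every $f$. Theorem 1 gives the following values of $c_f(A)$.

| $f$ | $A=I$ | $A$ of order 2 (three matrices) | $A$ of order 3 (two matrices) |
|---|---|---|---|
| $X^6+X+1$ | 6 | 4 | 7 |
| $X^6+X^4+X^2+X+1$ | 2 | 8 | 3 |

To my knowledge, Theorems 1–3 and Corollary 4 are new for every $m\ge2$. We do not treat interior blocks, or both end blocks at once.

The proof of Theorem 3 combines the braiding of Joyal and Street [JS] (see also [HL]) with the cabling argument of Rosso and Jones [RJ], in the Hecke algebra form of Lin and Zheng [LZ]. A related deformation argument appears in [HT]. The exponential sum behind Theorem 2 is a Lie algebra analogue of sums evaluated by Prasad [P] and by Gorodetsky and Hazan [GH].

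## 2. Preliminaries

Write $\times$ for parabolic induction. We use the same symbol for a representation and its character. Facts (G1)–(G3) are due to Green [G]; see also [M, Ch. IV] and [Z].

**(G1)** For cuspidal $\sigma$, the irreducible constituents of $\sigma^{\times k}$ are labelled $\chi_{\sigma,\lambda}$, $\lambda\vdash k$, and $s_\lambda\mapsto\chi_{\sigma,\lambda}$ is a ring homomorphism. The products $\chi^{\boldsymbol\lambda}$ of the $\chi_{\sigma,\lambda_\sigma}$ over distinct $\sigma$ are irreducible and pairwise distinct, and they exhaust the irreducible characters. The cuspidals of $G_d$ correspond to the Galois orbits in $\mathrm{Reg}_d$. If $\sigma$ corresponds to $\theta$, then $\varepsilon_\sigma=\theta(-1)$ and we write $\chi_{\theta,\lambda}=\chi_{\sigma,\lambda}$.

**(G2)** For $\theta\in\mathrm{Reg}_d$ and $z=q^d$,
$$\chi_{\theta,(e-i,1^i)}(I)=z^{i(i+1)/2}\binom{e-1}{i}_z\prod_{1\le j\le de,\ d\nmid j}(q^j-1).$$
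For $d=1$ we have $\chi_{\theta,\lambda}=(\theta\circ\det)\chi_{1,\lambda}$. The character $\chi_{1,(r)}$ is trivial, and $\chi_{1,(1^r)}$ is the Steinberg character $\mathrm{St}_r$. The latter vanishes off semisimple elements. For semisimple $A$,
$$(-1)^r\mathrm{St}_r(A)=\prod_g(-1)^{\ell_g(A)}q^{\binom{\ell_g(A)}2\deg g}.$$

**(G3)** Let $\xi\in\mathbb F_{q^N}$ have minimal polynomial $g$. For $H\in M_N(\mathbb F_q)$ put
$$\Lambda_\xi(H)=\prod_{i=1}^{\ell_g(H)-1}(1-q^{i\deg g})$$
if the characteristic polynomial of $H$ is a power of $g$, and $\Lambda_\xi(H)=0$ otherwise. Each character $\Theta$ of $\mathbb F_{q^N}^*$ is uniquely $\theta\circ\mathrm N_{N/d}$ with $N=dk$ and $\theta\in\mathrm{Reg}_d$. On $G_N$,
$$R_\Theta:=\sum_{\xi\ne0}\Theta(\xi)\Lambda_\xi=(-1)^{N-k}\sum_{j=0}^{k-1}(-1)^j\chi_{\theta,(k-j,1^j)}.$$

The function $\Lambda_\alpha$ is the indicator of the matrices with characteristic polynomial $f$, and
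$$\Lambda_\alpha=\frac1{q^N-1}\sum_\Theta\overline{\Theta(\alpha)}R_\Theta.\tag{2}$$

**(K)** (Kondo [K], combined with the Hasse–Davenport relation.) In the notation of (G3), the element $\sum_{H\in G_N}\psi(\operatorname{tr}H)H$ of the group algebra acts on each $\chi_{\theta,\lambda}$, $\lambda\vdash k$, by the scalar
$$(-1)^{N-1}q^{\binom N2}\sum_{x\in\mathbb F_{q^N}^*}\Theta(x)\psi(\mathrm{Tr}_{N/1}x).$$

**(H)** (See [GP, Chs. 9–10].) For real $v>0$, let $\mathcal H_k(v)$ be the Hecke algebra of $S_k$, with $(T_i-v)(T_i+v^{-1})=0$. It is semisimple. Its simple modules $\mathrm{Sp}^\lambda$ in seminormal form, and corresponding primitive idempotents $\pi_\lambda$, depend continuously on $v$. At $v=1$ they are those of $S_k$. Restriction to Young subalgebras follows the Littlewood–Richardson rule. The full twist $\Delta_k^2=T_{w_0}^2$ acts on $\mathrm{Sp}^\lambda$ by $v^{2\operatorname{ct}(\lambda)}$.

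We need two elementary lemmas. With blocks of size $m$, let $\mathfrak p\subset M_N(\mathbb F_q)$ be the space of block upper triangular matrices, and $\mathfrak u$ the space of strictly block upper triangular ones. Put $U=I+\mathfrak u$, $J=T(0,\dots,0)$ and $W_A=T(A,0,\dots,0)$.

**Lemma 5.** *The map $(u,T)\mapsto uTu^{-1}$ is a bijection from $U\times\{\text{block companion matrices}\}$ onto $J+\mathfrak p$. For $A\in G_m$, it maps the pairs with $C_0=A$ onto $UW_AU$.*

*Proof.* Let $E$ be the first block column of $I_N$. For $0\le i<n$, the matrix $(uTu^{-1})^iE=uT^iE$ is the $(i+1)$st block column of $u$. So the map is injective. Its image lies in $J+\mathfrak p$, and both sets have $|U|q^{m^2n}$ elements.

The $Q^m$ block companion matrices with $C_0=A$ lie in $W_AU$. Also $|UW_AU|=|U|\,[U:U\cap W_A^{-1}UW_A]=|U|Q^m$. The second claim follows. ∎

**Lemma 6.** *Let $A$ be a square matrix of size $de$ with $d\nmid\delta(A)$.*

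*(a) If $A$ is invertible and $\theta\in\mathrm{Reg}_d$, then $\chi_{\theta,\lambda}(A)=0$.*

*(b) The sum of $\psi(\operatorname{tr}AB)$ over all $B$ with a given irreducible minimal polynomial of degree $d$ is zero.*

*Proof.* We may assume $A=A_1\oplus A_2$, where the characteristic polynomials of $A_1$ and $A_2$ are coprime and $d$ does not divide the size $r$ of $A_1$. All matrices $\left(\begin{smallmatrix}A_1&Y\\0&A_2\end{smallmatrix}\right)$ are conjugate to $A$, so we may average over $Y$.

In (a), the average is a value of the parabolic restriction of $\chi_{\theta,\lambda}$ to $G_r\times G_{de-r}$. That restriction is zero by (G1) and Frobenius reciprocity.

In (b), only those $B$ that preserve the span of the first $r$ coordinate vectors survive. There are none, because $B$-invariant subspaces have dimension divisible by $d$. ∎

## 3. Proof of Theorem 3

### 3.1 The braiding

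We construct the braiding directly, since its normalization and signs matter.

For a composition $a=(a_1,\dots,a_k)$ of $r$, let $L_a$ and $U_a$ be the block diagonal and block upper unitriangular subgroups of $G_r$. Put $\mathbf e_a=|U_a|^{-1}\sum_{u\in U_a}u$. For representations $M_i$ of $G_{a_i}$,
$$M_1\times\dots\times M_k=\mathbb C[G_r]\mathbf e_a\otimes_{L_a}(M_1\otimes\dots\otimes M_k).$$
For $w\in S_k$, let $\dot w$ be the block permutation matrix that moves block $i$ to position $w(i)$. Put $\ell(\dot w)=\sum_{i<j,\,w(i)>w(j)}a_ia_j$. Define a $G_r$-map from this product to the permuted product by
$$b_w(x\mathbf e_a\otimes y)=q^{\ell(\dot w)/2}\,x\mathbf e_a\dot w^{-1}\mathbf e_{wa}\otimes w(y),$$
where $w(y)$ is obtained by permuting the tensor factors. These maps have three properties.

* **(B1)** $b_w$ is natural in each $M_i$.
* **(B2)** If the $M_i$ are themselves products, then $b_w$ is the map attached to the permutation of the smaller factors that moves each group rigidly. Also $b_{w\oplus w'}=b_w\times b_{w'}$.
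* **(B3)** $b_wb_{w'}=b_{ww'}$ if the lengths of $w$ and $w'$ in $S_k$ add.

Property (B1) is clear. Property (B2) holds because the idempotent of a refinement of $a$ is $\mathbf e_a$ times an idempotent of $\mathbb C[L_a]$, and $L_a$ commutes with $\mathbf e_a$.

In (B3), no pair of blocks is exchanged twice. Comparing orders gives
$$U_{w'a}=(U_{w'a}\cap\dot w'U_a\dot w'^{-1})\,(U_{w'a}\cap\dot w^{-1}U_{ww'a}\dot w).$$
So the middle idempotent in $\mathbf e_a\dot w'^{-1}\mathbf e_{w'a}\dot w^{-1}\mathbf e_{ww'a}$ can be deleted, which proves (B3).

Write $b$ for the map that exchanges two factors.

**Lemma 7.** *Let $\sigma,\sigma'$ be irreducible cuspidal representations of $G_d,G_{d'}$. On $\sigma\times\sigma'$ we have $b^2=1$ if $\sigma\not\cong\sigma'$. If $\sigma=\sigma'$, then $b^2=1+\varepsilon_\sigma(v-v^{-1})b$, where $v=q^{d/2}$.*

*Proof.* Put $\mathbf e=\mathbf e_{(d,d')}$, $u(Y)=\left(\begin{smallmatrix}I&Y\\0&I\end{smallmatrix}\right)$ and $\bar u(Y)=\left(\begin{smallmatrix}I&0\\Y&I\end{smallmatrix}\right)$. Then
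$$b^2(\mathbf e\otimes y)=\sum_Y\mathbf e\,\bar u(Y)\,\mathbf e\otimes y,$$
summed over all $d'\times d$ matrices $Y$. The term $Y=0$ gives the identity.

Suppose $Y\ne0$ is not injective. The unipotent radical of the stabilizer of $\ker Y$ in $G_d$ consists of the matrices $h=I+Y'Y$ with $YY'=0$. For these,
$$u(Y')\bar u(Y)=\bar u(Y)\operatorname{diag}(h,I)\,u(Y').$$
So the term indexed by $Y$ is unchanged when $y$ is averaged over this radical. It therefore vanishes by cuspidality.

If $Y\neq0$ is not surjective, the same argument applies to the stabilizer of $\operatorname{im}Y$ in $G_{d'}$. Here one uses $\bar u(Y)u(Y')=u(Y')\bar u(Y)\operatorname{diag}(I,I+YY')$ for $Y'Y=0$.

For invertible $Y$ we have $d=d'$ and
$$\bar u(Y)=u(Y^{-1})\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)\operatorname{diag}(Y,-Y^{-1})\,u(Y^{-1}).$$
By Schur orthogonality, $\sum_Y\sigma(Y)\otimes\sigma'(-Y^{-1})$ is zero if $\sigma\not\cong\sigma'$. If $\sigma=\sigma'$, it is $\varepsilon_\sigma|G_d|/\dim\sigma$ times the flip of the tensor factors. Finally, $|G_d|/\dim\sigma=q^{d^2/2}(v-v^{-1})$ by (G2). ∎

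Thus $T_w\mapsto\varepsilon_\sigma^{\ell(w)}b_w$ defines a homomorphism $\mathcal H_k(v)\to\operatorname{End}_{G_{dk}}(\sigma^{\times k})$. It is an isomorphism, because the $b_w$ are invertible and supported on distinct double cosets, and the target has dimension $k!$ by (G1). We claim that
$$\pi_\lambda\,\sigma^{\times k}\cong\chi_{\sigma,\lambda},\qquad\text{equivalently}\qquad \operatorname{Hom}(\chi_{\sigma,\lambda},\sigma^{\times k})\cong\mathrm{Sp}^\lambda.\tag{3}$$
By (H), the map $s_\lambda\mapsto\pi_\lambda\sigma^{\times|\lambda|}$ is a ring homomorphism. So it differs from the map in (G1) by a graded automorphism permuting the Schur functions. The only such automorphisms are the identity and transposition of partitions [Z, §3].

To exclude transposition, take $k=2$. The operator $T_1$ has trace zero on $\sigma\times\sigma$, since it is supported on a nontrivial double coset. So its $v$-eigenspace is the constituent of smaller dimension. By (G2) this is $\chi_{\sigma,(2)}$, which proves (3).

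### 3.2 The character sum as a trace

Let $\gamma\in S_n$ move the first factor to the last position, so that $\dot\gamma^{-1}=W_I$. For irreducible representations $M$ of $G_m$ and $\rho$ of $G_N$, let $t(\rho,M)$ be the trace of $b_\gamma$ on $\operatorname{Hom}_{G_N}(\rho,M^{\times n})$.

**Lemma 8.** $\langle\mathcal S\rho,M\rangle=Q^{m/2}\,t(\rho,M)$.

*Proof.* Put $L=G_m^n$ and $\mathbf e=\mathbf e_{(m,\dots,m)}$. We compute the trace on the dual space
$$\operatorname{Hom}_{G_N}(M^{\times n},\rho)=\operatorname{Hom}_L(M^{\otimes n},\rho^U).$$
There $b_\gamma$ acts by $\varphi\mapsto Q^{m/2}\rho(\mathbf eW_I)\,\varphi\,\gamma$. Composing with the projection onto $L$-equivariant maps gives
$$t(\rho,M)=\frac{Q^{m/2}}{|L|}\sum_{l\in L}\operatorname{tr}\rho(\mathbf eW_Il\mathbf e)\;\operatorname{tr}(l^{-1}\gamma\mid M^{\otimes n}).$$
For $l=(l_1,\dots,l_n)$ put $A=l_n\cdots l_1$. The second trace is $\operatorname{tr}(A^{-1}\mid M)$. The matrix $W_Il$ is $L$-conjugate to $W_A$, so the first trace is the average of the character of $\rho$ over $UW_AU$. By Lemma 5 this average is $Q^{-m}\mathcal S\rho(A)$. Each $A\in G_m$ occurs equally often, and the lemma follows. ∎

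### 3.3 One cuspidal

Let $M=\chi_{\sigma,\mu}$ and $\rho=\chi_{\sigma,\lambda}$, with $\mu\vdash e$ and $\lambda\vdash ne$. Let $\tilde\gamma\in S_{ne}$ rotate $n$ groups of $e$ letters according to $\gamma$. Its length is $e^2(n-1)$. Conjugation by $T_{\tilde\gamma}$ permutes the factors of $\mathcal H_e^{\otimes n}$ cyclically, so $T_{\tilde\gamma}$ commutes with $\pi_\mu^{\otimes n}$. By (B1), (B2) and (3),
$$t(\rho,M)=\varepsilon_\sigma^{e(n-1)}\operatorname{tr}\bigl(T_{\tilde\gamma}\mid\pi_\mu^{\otimes n}\mathrm{Sp}^\lambda\bigr).$$

In the braid group, the full twist on $ne$ strands is the full twist of the $n$ cables followed by a full twist inside each cable. That is,
$$\Delta_{ne}^2=T_{\tilde\gamma}^{\,n}\,(\Delta_e^2)^{\otimes n}.$$
Hence, for every $v>0$, the operator $v^{2\operatorname{ct}(\mu)-2\operatorname{ct}(\lambda)/n}T_{\tilde\gamma}$ has $n$th power $1$ on $\pi_\mu^{\otimes n}\mathrm{Sp}^\lambda$. Its trace is continuous in $v$ and takes finitely many values, so it is constant.

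We evaluate the constant at $v=1$. Let $V_\mu$ be the Schur module of a general linear group of rank at least $ne$. By Schur–Weyl duality, $\pi_\mu^{\otimes n}\mathrm{Sp}^\lambda$ is the multiplicity space of $V_\lambda$ in $V_\mu^{\otimes n}$. For a diagonal matrix $x$, the trace of $\gamma\, x^{\otimes n}$ on $V_\mu^{\otimes n}$ is $s_\mu(x^n)$. So the constant is $\langle s_\lambda,p_n[s_\mu]\rangle$. Taking $v^2=q^{d_\sigma}$ gives
$$t(\chi_{\sigma,\lambda},\chi_{\sigma,\mu})=\varepsilon_\sigma^{e(n-1)}q^{d_\sigma(\operatorname{ct}(\lambda)/n-\operatorname{ct}(\mu))}\langle s_\lambda,p_n[s_\mu]\rangle.\tag{4}$$

### 3.4 Several cuspidals

By (G1) and Lemma 8, both sides of the formula in Theorem 3 vanish unless $|\lambda_\sigma|=n|\mu_\sigma|$ for all $\sigma$. Assume this holds. Split the cuspidals into two disjoint sets, and write $\chi^{\boldsymbol\mu}=M'\times M''$ and $\chi^{\boldsymbol\lambda}=\rho'\times\rho''$ accordingly. Both $M'$ and $M''$ are summands of products of cuspidals. So Lemma 7 and (B1)–(B3) give $b^2=1$ on $M'\times M''$ and on $M''\times M'$.

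Consider products of copies of $M'$ and $M''$. If $s$ exchanges two adjacent factors of different kinds, then $b_sb_w=b_{sw}$ with no condition on lengths. Indeed, if $sw$ is shorter than $w$, write $b_w=b_sb_{sw}$ and cancel $b_s^2$. Similarly $b_wb_s=b_{ws}$.

The unshuffle $\kappa$ from $(M'\times M'')^{\times n}$ to $M'^{\times n}\times M''^{\times n}$ is a product of such transpositions. Therefore
$$b_\kappa b_\gamma=(b_\gamma\times b_\gamma)\,b_\kappa .$$
By (G1),
$$\operatorname{Hom}(\rho'\times\rho'',M'^{\times n}\times M''^{\times n})=\operatorname{Hom}(\rho',M'^{\times n})\otimes\operatorname{Hom}(\rho'',M''^{\times n}).$$
Hence $t(\rho'\times\rho'',M'\times M'')=t(\rho',M')\,t(\rho'',M'')$. Theorem 3 now follows from (4) and Lemma 8, by induction on the number of cuspidals. ∎

## 4. Proof of Theorem 1

We have $c_f=\mathcal S\Lambda_\alpha$, so by (2) it suffices to compute $\mathcal SR_\Theta$. Let $\Theta=\theta\circ\mathrm N_{N/d}$ with $\theta\in\mathrm{Reg}_d$. By (G3) and Theorem 3, $\mathcal SR_\Theta=0$ unless $n$ divides $N/d$. So assume $m=de$.

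The specialization $p_r\mapsto1-x^r$ of the power sums sends $s_{(k-j,1^j)}$ to $(1-x)(-x)^j$. It kills every other Schur function of positive degree. Applying it to $p_n[s_\mu]$, for $\mu\vdash e$, gives
$$\sum_j(-x)^j\langle s_{(ne-j,1^j)},p_n[s_\mu]\rangle=\begin{cases}(-1)^ix^{ni}(1+x+\dots+x^{n-1})&\text{if }\mu=(e-i,1^i),\\0&\text{if $\mu$ is not a hook.}\end{cases}$$
So the pairs that contribute are $\mu=(e-i,1^i)$ and $\lambda=(ne-j,1^j)$, with $j=ni+r$ and $0\le r<n$. For them, $(-1)^j\langle s_\lambda,p_n[s_\mu]\rangle=(-1)^i$. Since $\operatorname{ct}((k-j,1^j))=k(k-1-2j)/2$, we also have
$$q^{d(\operatorname{ct}(\lambda)/n-\operatorname{ct}(\mu))}=Q^{e/2-i}q^{-mr}.$$
Now $\sum_{r=0}^{n-1}q^{-mr}=(q^N-1)/(Q(q^m-1))$. Therefore
$$\mathcal SR_\Theta=(-1)^{n(m-e)}\,\theta(-1)^{e(n-1)}\,\frac{q^N-1}{q^m-1}\,\Psi_\theta .$$
Since $\theta(-1)^{e(n-1)}\Theta(\alpha)=\theta(\mathrm N_{m/d}\nu)$, substitution in (2) gives the general formula. By Lemma 6(a), only $d\mid\delta(A)$ contribute.

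It remains to evaluate the terms with $d=1$. For these, $\Psi_\theta=(\theta\circ\det)\Psi_1$. Pieri's rule and (G1) give
$$(Q-1)\Psi_1=\sum_{j=0}^m(-1)^jQ^{m-j}\,\chi_{1,(m-j)}\times\mathrm{St}_j.$$
The value of $\chi_{1,(m-j)}\times\mathrm{St}_j$ at $A$ is the sum of the values of $\mathrm{St}_j$ on the quotients by $A$-invariant subspaces of codimension $j$. Only semisimple quotients contribute. The number of such quotients in which each $g$ has multiplicity $k_g$ is $\prod_g\binom{\ell_g(A)}{k_g}_{q^{\deg g}}$. Now use (G2) and the $q$-binomial theorem
$$\sum_k(-x)^kz^{\binom k2}\binom\ell k_z=\prod_{i=0}^{\ell-1}(1-xz^i).\tag{5}$$
They give
$$(Q-1)\Psi_1(A)=Q^m\prod_g\prod_{i=0}^{\ell_g(A)-1}\bigl(1-(q^i/Q)^{\deg g}\bigr).$$
Finally, $\mathrm N_{m/1}\nu=(-1)^mf(0)$. When this equals $\det A$, the terms with $d=1$ add up to $(q-1)\Psi_1(A)$. This proves (1). ∎

## 5. Proof of Theorem 2

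The next lemma is a case of Springer's formula for Fourier transforms of orbits [S]. We derive it from (K) so as to cover every characteristic.

**Lemma 9.** *For every $X\in M_N(\mathbb F_q)$,*
$$F(X):=\sum_H\Lambda_\alpha(H)\psi(\operatorname{tr}XH)=(-1)^{N-1}q^{\binom N2}\sum_{\xi\in\mathbb F_{q^N}}\psi(\mathrm{Tr}_{N/1}(\alpha\xi))\Lambda_\xi(X).$$

*Proof.* For invertible $X$, the sum $\sum_HR_\Theta(H)\psi(\operatorname{tr}XH)$ is the scalar in (K) times
$$R_\Theta(X^{-1})=\sum_{\xi\neq0}\overline{\Theta(\xi)}\Lambda_\xi(X).$$
Insert this in (2). Summing over $\Theta$ forces $x=\alpha\xi$ in (K), and gives the formula.

Replacing $X$ by $X+I$ multiplies both sides by $\psi(\mathrm{Tr}_{N/1}\alpha)$, so the formula also holds for nilpotent $X$. Every remaining $X$ has at least two primary components. Then the right side vanishes by definition, and the left side vanishes by Lemma 6(b). ∎

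We now compute $\hat a(B)=\sum_Aa_f(A)\psi(\operatorname{tr}AB)$. Put $D_B=\operatorname{diag}(B,\dots,B)$.

**Step 1: a sum over $D_B+\mathfrak u$.** Conjugation by $U$ preserves $D_B+\mathfrak u$, and changes each superdiagonal block by a commutator with $B$. So $X\mapsto\operatorname{tr}XJ$ is $U$-invariant on this set. In particular $u^{-1}D_Bu=D_B+Y$ with $Y\in\mathfrak u$ and $\operatorname{tr}YJ=0$.

The spaces $\mathfrak u$ and $\mathfrak p$ are orthogonal complements for the trace form. Hence every block companion matrix $T$ satisfies
$$\operatorname{tr}(D_BuTu^{-1})=\operatorname{tr}(D_BT)=\operatorname{tr}(BC_{n-1}).$$
Lemma 5 and orthogonality of additive characters now give
$$\hat a(B)=\frac1{|U|}\sum_{H\in J+\mathfrak p}\Lambda_\alpha(H)\psi(\operatorname{tr}D_BH)=\frac1{|U|^2}\sum_{X\in D_B+\mathfrak u}\psi(-\operatorname{tr}XJ)F(X).\tag{6}$$
By Lemma 9, this is zero unless the characteristic polynomial of $B$ is $g^e$ with $g$ irreducible. Assume so, and put $d=\deg g$ and $z=q^d$.

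**Step 2: reduction to a nilpotent matrix.** Write $B=B_s+B_0$ for the Jordan decomposition, with $B_0$ nilpotent. Through $D_{B_s}$, the space $V=\mathbb F_q^N$ becomes a vector space over the field $k=\mathbb F_q[B_s]$ of order $z$. Each block has dimension $e$ over $k$, and $J$ is $k$-linear. Let $\mathfrak u_k$ and $U_k$ be the sets of $k$-linear elements of $\mathfrak u$ and $U$.

Every element of $D_B+\mathfrak u_k$ has semisimple part $D_{B_s}$. So each nonempty fibre of the conjugation map
$$U\times(D_B+\mathfrak u_k)\to D_B+\mathfrak u$$
has exactly $|U_k|$ elements. Counting shows that the map is onto. The summand in (6) is $U$-invariant, so
$$\hat a(B)=\frac{(-1)^{N-1}q^{\binom N2}}{|U|\,|U_k|}\cdot\left.\frac{\Omega(x)}{1-x}\right|_{x=1}\cdot\sum_{g(\xi)=0}\psi(\mathrm{Tr}_{m/1}(\tau\xi)),\tag{7}$$
where
$$\Omega(x)=\sum_{Y\in\mathfrak u_k}\psi(-\operatorname{tr}YJ)\prod_{i=0}^{\ell(Y)-1}(1-xz^i),\qquad \ell(Y)=\dim_k\ker(D_{B_0}+Y).$$

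**Step 3: evaluation of $\Omega$.** By (5),
$$\Omega(x)=\sum_K(-x)^{\dim K}z^{\binom{\dim K}2}\sum_{Y\in\mathfrak u_k:\ (D_{B_0}+Y)K=0}\psi(-\operatorname{tr}YJ).$$
Here $K$ runs over the $k$-subspaces of $V$, and dimensions are taken over $k$. Let $V_i$ be the span of the first $i$ blocks.

Suppose $K+V_1\ne V$. Then $V_{i+1}\not\subset V_i+K$ for some $1\le i<n$. Since $V_{i+1}=V_i+JV_i$, there are a $k$-linear form $\eta$ vanishing on $V_i+K$ and a vector $y\in V_i$ with $\eta(Jy)\ne0$. The map $Y_0=\eta(\cdot)\,y$ lies in $\mathfrak u_k$ and kills $K$. The character $Y\mapsto\psi(-\operatorname{tr}YJ)$ is nontrivial on $kY_0$. So the inner sum is zero.

Suppose instead that $K+V_1=V$ and $(D_{B_0}+Y)K=0$. Then the image of $D_{B_0}+Y$ lies in $V_1$. Since $n\ge2$, its last diagonal block $B_0$ is zero. Then $Y$ kills both $K$ and $V_1$, so $Y=0$.

Thus $\Omega=0$ if $B_0\ne0$. If $B_0=0$, put $h=e(n-1)$. There are $\binom ej_zz^{h(e-j)}$ subspaces $K$ of dimension $h+j$ with $K+V_1=V$. So (5) gives
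$$\Omega(x)=(-x)^hz^{\binom h2+he}\prod_{i=0}^{e-1}(1-xz^i).$$

**Step 4: inversion.** We have shown that $\hat a(B)=0$ unless the minimal polynomial of $B$ is an irreducible polynomial $g$. In that case, substitute $|U|=q^{m^2\binom n2}$ and $|U_k|=z^{e^2\binom n2}$ in (7):
$$\hat a(B)=(-1)^{n(m-e)}q^{N(m-1)/2}Q^{(e-1)/2}\prod_{i=1}^{e-1}(z^i-1)\sum_{g(\xi)=0}\psi(\mathrm{Tr}_{m/1}(\tau\xi)).$$
There are $|G_m|/|\mathrm{GL}_e(\mathbb F_z)|$ such matrices $B$. This number times the factor in front of the sum equals
$$(-1)^{n(m-e)}\,Z\,q^{-m(n-2)(m-e)/2}.$$
The inversion formula $a_f(A)=q^{-m^2}\sum_B\hat a(B)\psi(-\operatorname{tr}AB)$ now gives the formula of Theorem 2.

By Lemma 6(b), only those $\xi$ of degree dividing $\delta(A)$ contribute. When $\operatorname{tr}A=\mathrm{Tr}_{N/1}\alpha$, each of the $q$ terms with $\xi\in\mathbb F_q$ equals $1$. This gives the last assertion. ∎

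The case $B=0$ reads $\sum_Aa_f(A)=Z$, so the Chen–Tseng theorem is recovered without being used.

## 6. Proof of Corollary 4

(a) The conditions are necessary, so assume that they hold. We use that $m-e\ge2$ whenever $m\geq3$ and $e$ is a proper divisor of $m$.

*Last block.* In Theorem 2, the terms with $\xi\in\mathbb F_q$ add up to $q$. Each of the other $q^m-q$ terms has absolute value at most $q^{-1}$ if $m=2$, and at most $q^{-m}$ if $m\ge3$. Their sum has absolute value less than $q$, so $a_f(A)>0$.

*First block.* In Theorem 1, the terms with $d=1$ add up to $(q-1)\Psi_1(A)$, and there are $q^m-q$ other terms. Put $\beta=\prod_{j=1}^{m-1}(1+q^j/Q)$. Bounding character values by the degrees in (G2), and using (5), we get
$$\Psi_1(A)\ge(2-\beta)Q^{m-1}.$$

If $m=2$, then $|\Psi_\theta(A)|\le(q-1)Q^{1/2}$ for $d=2$. Since $Q^{1/2}\ge q^2$,
$$(q+1)c_f(A)\ge Q-q-(q^2-q)Q^{1/2}>0.$$

Let $m\ge3$. For $d>1$ we have $\prod_{j\le m,\,d\nmid j}(q^j-1)\le(1-q^{-1})q^{m(m-e)/2}$. So (G2) and (5) give
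$$|\Psi_\theta(A)|\le\beta(1-q^{-1})Q^{m-1}q^{-m(n-2)(m-e)/2}\le\beta(1-q^{-1})Q^{m-1}q^{-m}.$$
Also $\sum_{j=1}^{m-1}q^j/Q<q^{-m}\le1/8$, so $\beta<8/7$. Therefore
$$\frac{(q^m-1)c_f(A)}{(q-1)Q^{m-1}}\ge2-\beta-\frac\beta q>2-\frac{12}7>0.$$

(b) The norms to $\mathbb F_q$ of the generators of $\mathbb F_{q^N}^*$ are exactly the generators of $\mathbb F_q^*$. Also $(-1)^mf(0)=(-1)^{m(n-1)}\mathrm N_{N/1}\alpha$. By Cohen's theorem [C], for $N\ge4$ every element of $\mathbb F_q$ is the trace of a generator of $\mathbb F_{q^N}^*$. Now apply (a).

*Sharpness.* Let $n=2$ and $m\ge2$, and suppose that $T(C_0,C_1)$ has irreducible characteristic polynomial $f$.

If $C_1=0$, then $\alpha^2$ is an eigenvalue of $C_0$. The characteristic polynomial of $C_0$ must be irreducible, so $\alpha^2\in\mathbb F_{q^m}$. Thus $\alpha$ is not primitive.

If $q=2$ and $C_0=I$, then in the same way $\alpha+\alpha^{-1}\in\mathbb F_{2^m}$. So $\mathrm N_{N/m}\alpha=1$, and again $\alpha$ is not primitive.

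Hence (b), and therefore (a), fails for each block when $n=2$. ∎
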